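\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Contact reformulation and a necessary and sufficient condition for pairing of Lyapunov exponents in thermostatted dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Analytic thermostats which respond to the kinetic energy, with any number of reservoir variables, are shown to fall into two classes under a mild controllability hypothesis. If an explicit reciprocity condition holds, the Lyapunov exponents pair for every locally conservative force and every steady state. If it fails, then for $n$ degrees of freedom, $2n-2$ exponents of a periodic orbit can be brought arbitrarily close to any prescribed values by the choice of force. Among irreducible thermostats, the first class consists exactly of contact generalizations of the Nos\'e-Hoover thermostat. Nos\'e-Hoover chains with two or more links violate the pairing rule on attracting orbits.
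\end{abstract}
\maketitle

\section{Introduction}\label{int}

The equations of motion
\begin{equation}\label{eom}
\dot q=p,\qquad \dot p=F(q)-\alpha(K,z)\,p,\qquad \dot z=b(K,z)
\end{equation}
describe $n\ge2$ degrees of freedom of unit mass, whose kinetic energy $K=p^2/2$ is regulated by a reservoir with variables $z\in\mathbb R^m$, $m\ge0$. The position $q$ lies in a periodic cubic box of any size. The force is $F=E-\nabla U$, with $U$ a smooth periodic potential and $E$ a constant driving field. The thermostat is the pair of functions $(\alpha,b)$, taken to be real analytic for $K>0$. The Nos\'e-Hoover thermostat~\cite{N,H} has one variable $\zeta$, with $\alpha=\zeta$ and $\dot\zeta=(2K-gT)/Q$, where $T$ is the temperature and $g$, $Q$ are positive constants. Nos\'e-Hoover chains~\cite{MKT} and the Berendsen~\cite{B} and Hoover-Holian~\cite{HH} thermostats are also of the form~(\ref{eom}).

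A steady state will mean an ergodic invariant probability measure for which $\alpha$ and the Jacobian of Eqs.~(\ref{eom}) are integrable, as they are if the support is compact. The phase space is $p\ne0$ unless stated otherwise. A steady state has $2n+m$ Lyapunov exponents~\cite{O}. The conjugate pairing rule~\cite{ECM} asserts that, after a few exceptions are removed, this spectrum is symmetric under $\lambda\mapsto C-\lambda$ for some constant $C$. The phase space contraction can then be estimated from a single pair of exponents.

The rule was proved for constant friction by Dressler~\cite{D}, and for the Gaussian isokinetic and Nos\'e-Hoover thermostats by Dettmann and Morriss~\cite{DM1,DM2}. Wojtkowski and Liverani~\cite{WL} traced these results to a conformally symplectic structure; see also Refs.~\cite{R,AEGP}. All of these conditions are sufficient ones. Violations have been found, largely by numerical means, for the isoenergetic constraint~\cite{BCP}, in magnetic fields~\cite{DK}, and for friction which is nonlinear in the momenta~\cite{BES}. Panja and van Zon~\cite{PZ} stressed that no necessary condition was known, and that the failure of a particular symplectic identity does not by itself show that the exponents fail to pair.

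This paper gives a necessary and sufficient condition for the whole family~(\ref{eom}). One hypothesis is needed, to ensure that the reservoir has enough recurrent motions. Call a smooth positive function $K(t)$, together with a solution of $\dot z=b(K(t),z)$, a \emph{path}, and call a periodic path a \emph{cycle}. The thermostat is \emph{steerable} if there are $K_*>0$ and a nonempty open set $O\subset\mathbb R^m$ such that any point of $O$ can be joined to any point of $O$ by a path with $K=K_*$ near both ends. By the inverse function theorem, it is enough that $b$ vanish at some point where the linear system $\delta\dot z=b_z\delta z+b_K\delta K$ is controllable. (Subscripts $K$ and $z$ denote partial derivatives.)

For a steerable thermostat there are only two possibilities. If $\alpha$ and $b$ satisfy certain differential identities, called reciprocity below, then in every steady state all but at most $m+2$ exponents pair. Otherwise $2n-2$ exponents of a periodic orbit can be chosen almost at will, and at least $2n-4$ can be left without a partner for any $C$. When the reservoir has no redundant variables the identities can be solved completely, and the solutions are generalized Nos\'e-Hoover thermostats.

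Sect.~\ref{res} separates the reservoir from the rest of the linearized dynamics and defines reciprocity. Sect.~\ref{cp} shows that it is sufficient for pairing, and Sect.~\ref{fail} that it is necessary. Sect.~\ref{con} solves the identities, and Sect.~\ref{ex} treats the standard thermostats. The reciprocity condition is modelled on the self-adjointness criterion of Crouch and van der Schaft~\cite{CS} for Hamiltonian control systems. The use of the Hessian of the potential as a control follows work on closed orbits of Hamiltonian flows~\cite{RR}.

\section{Reservoir formalism}\label{res}

Put $v=|p|$ and $e=p/v$, and let a prime denote the derivative with respect to arclength $s$ in configuration space. Group the kinetic energy with the reservoir variables as $x=(K,z)$, and write $\partial_K$ for the unit vector along $K$. Eqs.~(\ref{eom}) become
\begin{gather}
q'=e,\qquad e'=\kappa,\qquad x'=f(x)+w\,\partial_K,\label{arc}\\
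w=F\cdot e,\qquad \kappa=\frac{F-we}{2K},\qquad f=-\alpha v\,\partial_K+\frac bv .
\end{gather}
Every path solves the equation for $x$, with $w=K'+\alpha v$.

Perturbations are taken modulo the flow direction, which removes one zero exponent. As in Refs.~\cite{DM1,DM2}, the perturbed trajectory covers a length $(1+\nu)ds$ while the reference trajectory covers $ds$, with $\nu$ chosen to keep $y=\delta q$ perpendicular to $e$. Normal vectors are referred to an orthonormal frame $e_1,\dots,e_d$, $d=n-1$, with $e_i'=-(\kappa\cdot e_i)e$. Varying $q'=e$ shows that $\nu=-\kappa\cdot y$, and that the components of $\delta e$ are the derivatives of those of $y$. The matrix $H=\nabla F$ is symmetric, so
\[
\delta w+\nu w=\delta(F\cdot q')=(F\cdot y)',\qquad F\cdot y=2K\,\kappa\cdot y .
\]
Varying the other two equations in~(\ref{arc}) gives
\[
y''=\frac{H_\perp y-wy'}{2K}-\kappa\frac{\delta K}{K}+\nu\kappa,\qquad
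\delta x'=A\,\delta x+\nu f+(F\cdot y)'\,\partial_K ,
\]
where $H_\perp$ is the normal block of $H$ and $A=\partial f/\partial x$. In terms of $\xi=\delta x-(F\cdot y)\partial_K$,
\begin{equation}\label{lin}
y''+\frac{w}{2K}y'=My-\kappa\,\psi_0(\xi),\qquad \xi'=A\xi+(\kappa\cdot y)\,u_0 .
\end{equation}
Here $M=H_\perp/2K-3\kappa\kappa^T$ is symmetric, and
\begin{equation}\label{u0}
u_0=2Kf_K-f=-v^3\alpha_K\,\partial_K+\frac2v(Kb_K-b),\qquad \psi_0=\frac{dK}{K}.
\end{equation}
Thus the particles excite the reservoir along one vector field $u_0$, and feel it through one differential form $\psi_0$.

Along a path define $\Phi(s)$ and $P(s)$ by $\Phi'=A\Phi$ and $P'=wP/2K$, with $\Phi(0)=I$ and $P(0)=1$. Then
\begin{equation}\label{P}
P=e^{\sigma}v/v(0),\qquad \sigma=\int\alpha\,dt .
\end{equation}
For a pair $a=(u,\psi)$, consisting of a vector field and a one-form on $x$ space, let
\[
\hat a(s)=(\hat u,\hat\psi)=\bigl(\Phi^{-1}u(x(s)),\;P\,\psi(x(s))\,\Phi\bigr).
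\]
With $a_0=(u_0,\psi_0)$, $\pi=Py'$ and $\hat\xi=\Phi^{-1}\xi$, Eqs.~(\ref{lin}) read
\begin{equation}\label{hat}
y'=\pi/P,\qquad \pi'=PMy-\kappa\,\hat\psi_0(\hat\xi),\qquad \hat\xi'=(\kappa\cdot y)\,\hat u_0 .
\end{equation}

Direct differentiation shows that $\hat a'$ is the transform of $(\mathcal L_0+w\mathcal L_1)a$, where
\begin{equation}\label{L}
\mathcal L_0a=([f,u],\,L_f\psi),\qquad
\mathcal L_1a=\bigl([\partial_K,u],\,L_{\partial_K}\psi+\psi/2K\bigr),
\end{equation}
and $L$ denotes the Lie derivative. The symmetric product $\langle a,\tilde a\rangle=\psi(\tilde u)+\tilde\psi(u)$ obeys
\begin{equation}\label{leib}
\begin{split}
L_f\langle a,\tilde a\rangle&=\langle\mathcal L_0a,\tilde a\rangle+\langle a,\mathcal L_0\tilde a\rangle,\\
(\partial_K+1/2K)\langle a,\tilde a\rangle&=\langle\mathcal L_1a,\tilde a\rangle+\langle a,\mathcal L_1\tilde a\rangle .
\end{split}
\end{equation}

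Let $\mathcal A$ be the real linear span of $a_0$ and of all pairs obtained from it by repeated application of $\mathcal L_0$ and $\mathcal L_1$. The thermostat is called \emph{reciprocal} if
\begin{equation}\label{rec}
\psi(u)=0\quad\text{identically, for every }(u,\psi)\in\mathcal A ,
\end{equation}
or equivalently if $\langle\mathcal A,\mathcal A\rangle=0$. These identities involve only $\alpha$ and $b$. The first of them is
\begin{equation}\label{first}
\psi_0(u_0)=-2v\alpha_K=0 .
\end{equation}
The thermostat is called \emph{irreducible} if at every $x$ the vectors $u$ occurring in $\mathcal A$ span the tangent space, and the forms $\psi$ span the cotangent space. This expresses that every perturbation of the reservoir can be both excited and felt by the particles.

For example, take the Nos\'e-Hoover thermostat and put $c=gT$. Then $u_0=(2c/Qv)\partial_\zeta$, and the two-form $\omega=(Q/cv)\,d\zeta\wedge dK$ satisfies
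\begin{equation}\label{om}
i_{u_0}\omega=\psi_0,\qquad L_f\omega=0,\qquad L_{\partial_K}\omega=-\omega/2K .
\end{equation}
Hence every pair in $\mathcal A$ has $\psi=i_u\omega$, and Eq.~(\ref{rec}) holds. The $K$ component of $[f,u_0]$ is $2c/Q\neq0$, so this thermostat is also irreducible.

\section{Conjugate pairing}\label{cp}

The last step of a pairing proof is standard~\cite{WL}, and is recalled here in the form needed. Suppose that a steady state carries a measurable invariant family of subspaces of perturbations. Suppose that on them there is a measurable antisymmetric form $\Omega$, which the flow multiplies by $e^{-\sigma(t)}$. The kernel of $\Omega$ is invariant, and the exponents of the quotient by it are among those of the flow. Put
\begin{equation}\label{C}
C=-\langle\alpha\rangle ,
\end{equation}
where $\langle\alpha\rangle$ is the steady state average. For two Oseledets vectors of the quotient with exponents $\lambda$ and $\tilde\lambda$, the initial value of $|\Omega|$ is at most
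\[
\|\Omega(t)\|\exp[(\lambda+\tilde\lambda-C)t+o(t)],\qquad t\to\pm\infty .
\]
By Poincar\'e recurrence, $\|\Omega(t)\|$ is bounded along sequences of times tending to $+\infty$ and to $-\infty$. So $\Omega$ vanishes on the two vectors unless $\lambda+\tilde\lambda=C$. Since $\Omega$ is nondegenerate on the quotient, $\lambda$ and $C-\lambda$ have the same multiplicity there. Thus a set of exponents, equal in number to the rank of $\Omega$, obeys the pairing rule.

Such a form will now be constructed for any reciprocal thermostat. Let $\mathcal A_x$ be the space of values at $x$ of the pairs in $\mathcal A$. If $w$ is constant and $a\in\mathcal A$, then $\hat a(s)$ is analytic in $s$, and all its derivatives at $s=0$ lie in $\mathcal A_{x(0)}$. Hence $\hat a(s)\in\mathcal A_{x(0)}$. This property extends to piecewise constant $w$ by composition, and to continuous $w$ by approximation. It also holds with $s$ decreasing. Therefore, along every path, the transform $a\mapsto\hat a$ maps $\mathcal A_{x(s)}$ onto $\mathcal A_{x(0)}$.

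Let $\mathcal D_x$ be the space of vectors $u$ occurring in $\mathcal A_x$. For two pairs in $\mathcal A_x$, define
\begin{equation}\label{omdef}
\omega_x(u,\tilde u)=\psi(\tilde u)=-\tilde\psi(u).
\end{equation}
The second equality is reciprocity. It shows that $\omega_x$ is a well defined antisymmetric form on $\mathcal D_x$. By the previous paragraph, $\Phi$ maps $\mathcal D_{x(0)}$ onto $\mathcal D_{x(s)}$, and
\[
\omega_{x(0)}(\Phi^{-1}u,\Phi^{-1}\tilde u)=P\,\omega_{x(s)}(u,\tilde u).
\]
Also $\hat u_0(s)\in\mathcal D_{x(0)}$, and $\omega_{x(0)}(\hat u_0,\cdot)=\hat\psi_0$ on $\mathcal D_{x(0)}$.

It follows from Eqs.~(\ref{hat}) that the perturbations with $\xi\in\mathcal D_x$ form an invariant family. For two of them, labelled 1 and 2, the symmetry of $M$ gives
\[
\bigl(y^{(1)}\!\cdot\pi^{(2)}-\pi^{(1)}\!\cdot y^{(2)}\bigr)'
=(\kappa\cdot y^{(2)})\,\hat\psi_0(\hat\xi^{(1)})-(\kappa\cdot y^{(1)})\,\hat\psi_0(\hat\xi^{(2)})
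=-\omega_{x(0)}(\hat\xi^{(1)},\hat\xi^{(2)})' .
\]
By Eq.~(\ref{P}), the form
\[
\Omega=v\bigl[y^{(1)}\!\cdot y^{(2)\prime}-y^{(1)\prime}\!\cdot y^{(2)}+\omega_x(\xi^{(1)},\xi^{(2)})\bigr]
\]
is therefore multiplied by $e^{-\sigma}$ under the flow. Its rank is at least $2n-2$. The first result follows.

\medskip\noindent
\textbf{(A)} \emph{For a reciprocal thermostat, with any force and in any steady state, all but at most $m+2$ of the Lyapunov exponents pair with $C=-\langle\alpha\rangle$.}
\medskip

There is an explicit family for which more is true. Let $m=2l+1$, and let $\beta$ be a contact form on $z$ space, so that $\beta\wedge(d\beta)^l\ne0$ everywhere. Let $h(z)$ be a function and $c\ne0$ a constant. The conditions
\begin{equation}\label{contact}
\beta(b)=c-2K,\qquad i_b\,d\beta+\alpha\beta+dh=0
\end{equation}
determine $\alpha$ and $b$, also at $K=0$. The result will be called a \emph{contact thermostat}. In local Darboux coordinates, $\beta=\eta\cdot d\theta-d\zeta$, and Eqs.~(\ref{contact}) are
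\begin{equation}\label{darb}
\alpha=\frac{\partial h}{\partial\zeta},\qquad
\dot\zeta=2K-c+\eta\cdot\frac{\partial h}{\partial\eta},\qquad
\dot\theta=\frac{\partial h}{\partial\eta},\qquad
\dot\eta=-\frac{\partial h}{\partial\theta}-\alpha\eta .
\end{equation}
For $l=0$ and $h=\zeta^2/2Q$ this is the Nos\'e-Hoover thermostat, with $\zeta$ rescaled. Reservoirs with extra Hamiltonian variables were introduced in a somewhat different form by Laird and Leimkuhler~\cite{LL}, and contact geometry was applied to thermostats in Ref.~\cite{BT}.

Pairing for this family follows by the method of Ref.~\cite{WL}. Let $X$ be the vector field of Eqs.~(\ref{eom}), and set
\[
\Theta=p\cdot dq+\beta,\qquad \rho=-(dK-F\cdot dq+dh)/c,\qquad \Omega=d\Theta+\rho\wedge\Theta .
\]
The form $\rho$ is closed, so $d\Omega=-\rho\wedge\Omega$. Eqs.~(\ref{contact}) give $dh(b)=(2K-c)\alpha$, and hence
\[
\rho(X)=\alpha,\qquad \Theta(X)=c,\qquad i_Xd\Theta=c\rho-\alpha\Theta .
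\]
Therefore $i_X\Omega=0$ and $L_X\Omega=-\alpha\Omega$. Since $\Theta$ is a contact form, $\Omega$ is nondegenerate on $\ker\Theta$. Its kernel is thus the flow direction, whose exponent is zero.

\medskip\noindent
\textbf{(B)} \emph{For a contact thermostat, with any force and in any steady state ($p=0$ being allowed), all exponents except the zero along the flow pair with $C=-\langle\alpha\rangle$.}

\section{Failure of pairing}\label{fail}

Call a cycle \emph{defective} if it is analytic on some interval $\mathcal I$ of $s$, and the space
\[
V=\operatorname{span}\{\hat a_0(s):s\in\mathcal I\}
\]
contains a pair $(u,\psi)$ with $\psi(u)\ne0$. By polarization, it is enough that $\langle\hat a_0(s_1),\hat a_0(s_2)\rangle\ne0$ for two points of $\mathcal I$. A change of the origin of $s$ only multiplies this product by a positive number.

The first step is to show that a steerable thermostat which is not reciprocal has a defective cycle. Suppose that $\langle\hat a_0(0),\hat a_0(s)\rangle=0$ on every path with polynomial $w(s)$ which stays in the region $z\in O$. The quantities $x$, $\Phi$ and $P$ depend continuously on $w$ under bounded $L^1$ convergence. So the same identity holds for short paths on which $w$ takes constant values $w_1,\dots,w_r$ in succession. Differentiating once with respect to the length of each piece, at zero length, gives
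\[
\langle a_0,(\mathcal L_0+w_1\mathcal L_1)\cdots(\mathcal L_0+w_r\mathcal L_1)a_0\rangle=0\qquad(z\in O).
\]
The $w_i$ are arbitrary, so $\langle a_0,\mathcal A\rangle=0$ in this region. Eqs.~(\ref{leib}) and induction then give $\langle\mathcal A,\mathcal A\rangle=0$ there, and hence everywhere by analyticity. This contradicts the failure of reciprocity. There is therefore an analytic path in $z\in O$ with a nonzero product. Extend it smoothly at both ends until $K$ is constant and equal to $K_*$, quickly enough that $z$ remains in $O$. Steerability then closes it to a defective cycle.

Fix a defective cycle, with length $S$ and period $t_0$, and with $\mathcal I\subset[0,S]$. The second step is to show that $M$ and $\kappa$ in Eqs.~(\ref{hat}) can be chosen freely, within one restriction. Let $M(s)$ be any smooth $S$-periodic symmetric matrix, and let $k(s)$ be a smooth $S$-periodic function with
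\begin{equation}\label{small}
\int_0^Sk\,ds=0,\qquad \int_0^S|k|\,ds\le\tfrac12 .
\end{equation}
Let $\gamma(s)$ be a plane curve in $\mathbb R^n$ with signed curvature $k$. Take $e_1$ to be its normal within the plane, and the other $e_i$ constant, so that $\kappa=ke_1$. The frame is periodic, and $\gamma(s+S)=\gamma(s)+\Delta$ for a fixed vector $\Delta$. By Eq.~(\ref{small}), $\gamma'\cdot\Delta>0$ everywhere. So if $\Delta$ is taken as an edge of the box, $\gamma$ becomes a simple closed curve. In a thin tube around it define
\[
W\Bigl(\gamma(s)+\sum_iy_ie_i\Bigr)=\int_0^sw\,ds+2Kk\,y_1+K\,y\cdot(M+3\kappa\kappa^T)y ,
\]
where $w(s)$ and $K(s)$ belong to the cycle. Choose $E$ parallel to $\Delta$, with $E\cdot\Delta=\int_0^Sw\,ds$. Then $E\cdot q-W$ is single valued in the tube. Multiplying it by a cutoff function gives a smooth potential $U$ for which $F=\nabla W$ near the curve. On the curve, $F=we+2K\kappa$ and $H_\perp/2K-3\kappa\kappa^T=M$. Hence $\gamma$ and the cycle together form a periodic orbit of Eqs.~(\ref{eom}), with the prescribed $M$ and $k$.

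The third step is to find which propagators of Eqs.~(\ref{hat}) can be produced. It is convenient to use delta function pulses in $M$ and $k$ at finitely many distinct points, and to smooth them at the end. Write $Y=(y,\pi)\in\mathbb R^{2d}$, with symplectic product $j(Y,\tilde Y)=y\cdot\tilde\pi-\pi\cdot\tilde y$. Between pulses the evolution is a drift $y\mapsto y+\tau\pi$, where $\tau=\int ds/P$. A pulse in $M$ gives a shear $\Sigma(M_0):\pi\mapsto\pi+M_0y$, with $M_0$ any symmetric matrix. Neither operation changes $\hat\xi$.

A drift placed between two shears $\Sigma(-I/\tau)$ gives the map
\[
R_\tau(y,\pi)=(\tau\pi,-y/\tau),\qquad R_\tau^4=1 .
\]
Four equal drifts therefore suffice to produce either $\Sigma(M_0)R_\tau^4=\Sigma(M_0)$, or $R_\tau\Sigma(M_0)R_\tau^3$, which is the opposite shear $y\mapsto y-\tau^2M_0\pi$. The two kinds of shear generate the symplectic group $Sp(2d,\mathbb R)$, and $\tau$ may be as small as desired. So any symplectic map of $Y$ can be produced exactly across any interval. The pulses may be kept inside the interval, since the drifts at its ends are themselves symplectic.

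For $r\in\mathbb R^{2d}$ and $a=(u,\psi)\in V$, define the linear map
\[
N(r,a):(Y,\hat\xi)\mapsto\bigl(\psi(\hat\xi)\,r,\;j(r,Y)\,u\bigr).
\]
It is linear in $r$ and in $a$. Conjugation by a symplectic map $G$ changes it to $N(Gr,a)$, and
\begin{equation}\label{NN}
N(r,a)N(\tilde r,\tilde a):(Y,\hat\xi)\mapsto
\bigl(\psi(\tilde u)\,j(\tilde r,Y)\,r,\;j(r,\tilde r)\,\tilde\psi(\hat\xi)\,u\bigr).
\end{equation}
A pulse $k=k_i\delta(s-s_i)$ produces $\exp N(k_ir_0,\hat a_0(s_i))$, where $r_0=(0,-e_1)$. The symplectic group is transitive on nonzero vectors. By placing symplectic maps on either side of the pulse we therefore obtain $\exp N(r,\hat a_0(s_i))$ for any $r\neq0$, \emph{whatever the nonzero value of $k_i$}.

Let $\Pi(r)$ be the map $(Y,\hat\xi)\mapsto(j(r,Y)r,0)$. Its multiples exponentiate to symplectic maps. By Eq.~(\ref{NN}), the commutator of $N(r,a)$ and $N(r,\tilde a)$ is a multiple of $\Pi(r)$, and $\Pi(r)$ commutes with both. Hence
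\[
\exp N(r,a)\,\exp N(r,\tilde a)=\exp N(r,a+\tilde a)\times(\text{a symplectic map}).
\]
By analyticity, the values of $\hat a_0$ on any subinterval of $\mathcal I$ span the whole of $V$. So $\exp N(r,a)$ can be produced in any subinterval, for every $r$ and every $a\in V$.

Let $\mathcal G$ be the group generated by these maps and $Sp(2d,\mathbb R)$. Using one subinterval for each factor, every element of $\mathcal G$ is obtained as the propagator across $[0,S]$. The strengths $k_i$ are arbitrary nonzero numbers, and a cancelling pair of factors can be added to ensure that there are at least two. They can thus be chosen to satisfy Eq.~(\ref{small}). Replacing the delta functions by narrow smooth bumps of fixed sign changes the propagator by as little as desired. Every element of the closure $\overline{\mathcal G}$ is therefore a limit of propagators belonging to smooth forces.

So far the defect has not been used. Choose $a=(u,\psi)\in V$ with $\psi(u)\ne0$, and write $\hat\xi$ as $\chi u$ plus a vector of $\ker\psi$. The maps $N(r)=N(r,a)$ vanish on $\ker\psi$, and act on the remaining $2d+1$ coordinates by
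\[
N(r):(Y,\chi)\mapsto\bigl(\psi(u)\chi\,r,\;j(r,Y)\bigr).
\]
They lie in the Lie algebra of the closed group $\overline{\mathcal G}$. Let $r_i,\tilde r_i$ be a symplectic basis, with $j(r_i,\tilde r_i)=1$. Eq.~(\ref{NN}) gives
\begin{equation}
\sum_{i=1}^d[N(r_i),N(\tilde r_i)]=\psi(u)\begin{pmatrix}-I_{2d}&0\\0&2d\end{pmatrix}.
\end{equation}
Commutation with the matrix on the right multiplies the two off-diagonal blocks of $N(r)$ by $-(2d+1)$ and $2d+1$, respectively. So each block separately belongs to the Lie algebra. These blocks fill the off-diagonal part of the last row and column, and generate $sl(2d+1,\mathbb R)$. Thus, for every invertible $2d\times2d$ matrix $G$, the group $\overline{\mathcal G}$ contains the map which acts as $G$ on $Y$, as $1/\det G$ on $\chi$, and as the identity on $\ker\psi$.

The monodromy matrix of the orbit, in the variables $(y,y',\xi)$, is $\operatorname{diag}(I,I/P(S),\Phi(S))$ times the propagator. Given real numbers $\lambda_1,\dots,\lambda_{2d}$, take
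\[
G=\operatorname{diag}(I,P(S)I)\,\operatorname{diag}(e^{\lambda_1t_0},\dots,e^{\lambda_{2d}t_0}).
\]
The limiting monodromy matrix is then block diagonal, and its first block has exponents $\lambda_i$. Since $P(S)=e^{\langle\alpha\rangle t_0}$, we have $\det G=1$ when
\begin{equation}\label{sum}
\sum_i\lambda_i=-(n-1)\langle\alpha\rangle ,
\end{equation}
and in that case the second block is just $\Phi(S)$. Eigenvalues depend continuously on the matrix, so the exponents of the actual orbits converge to these limiting values.

It remains to count the unpaired exponents. Impose Eq.~(\ref{sum}), so that the limiting exponents other than the $\lambda_i$ are fixed numbers. Consider a relation $\lambda_i+\lambda=\lambda_j+\tilde\lambda$, where $i\ne j$ and $\lambda,\tilde\lambda$ are any two entries of the full list of exponents. In the difference of the two sides, the coefficient of $\lambda_i$ is nonnegative and that of $\lambda_j$ is nonpositive. Both vanish only if $\lambda$ is the entry $\lambda_j$ and $\tilde\lambda$ is the entry $\lambda_i$. In every other case the relation defines a proper affine subspace of the hyperplane~(\ref{sum}), or the empty set. Choose the $\lambda_i$ outside these finitely many subspaces. The resulting inequalities persist under small changes of the spectrum. They imply that, for any $C$, two of the $\lambda_i$ can both have partners only if they are partners of each other. At most two of them therefore have a partner.

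\medskip\noindent
\textbf{(C)} \emph{Suppose that the thermostat has a defective cycle, as it does if it is steerable and not reciprocal. For every $n\ge2$, all real $\lambda_1,\dots,\lambda_{2n-2}$ and every $\epsilon>0$, there are a box, a force and a periodic orbit having $2n-2$ exponents within $\epsilon$ of the respective $\lambda_i$. If Eq.~(\ref{sum}) holds, the remaining exponents can be taken to be zero and $m+1$ numbers within $\epsilon$ of the exponents of $\Phi(S)$. For an open dense set of solutions of Eq.~(\ref{sum}), and small $\epsilon$, at least $2n-4$ exponents have no partner, whatever the value of $C$.}
\medskip

Together, (A) and (C) show that a steerable thermostat obeys the pairing rule, with a number of exceptions bounded independently of $n$, the force and the steady state, if and only if it is reciprocal. Both results hold for each $n$ separately, so constants such as $g$ may depend on $n$.

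\section{Contact reformulation}\label{con}

The identities~(\ref{rec}) will now be solved for a thermostat which is irreducible and has a cycle. In this case Eq.~(\ref{omdef}) defines a smooth two-form $\omega$ on the whole of $x$ space, with $\psi=i_u\omega$ for every pair in $\mathcal A$. It is nondegenerate because the forms $\psi$ span the cotangent space. Hence $m=2l+1$ is odd. The operators~(\ref{L}) preserve the relation $\psi=i_u\omega$, and the vectors $u$ span the tangent space. This forces $\omega$ to satisfy Eqs.~(\ref{om}).

By Eq.~(\ref{first}), $\alpha$ depends only on $z$. By the last of Eqs.~(\ref{om}), the coefficients of $\varpi=-v\omega$ are independent of $K$. Put $b_0=b-Kb_K$, so that $u_0=-2b_0/v$. The first of Eqs.~(\ref{om}) becomes
\[
i_{b_0}\varpi=dK .
\]
Since $\varpi$ is nondegenerate, $b_0$ is independent of $K$. Thus $b_{KK}=0$, and $b=b_0(z)+Kb_1(z)$. Define
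\[
Z_1=b_1-2\alpha\,\partial_K,\qquad Z=vf=b_0+KZ_1,\qquad \rho=\tfrac12\,i_{Z_1}\varpi .
\]
The coefficients of $Z_1$ and $\rho$ are independent of $K$, and
\begin{equation}\label{iZ}
i_Z\varpi=dK+2K\rho,\qquad \rho(Z)=-\tfrac12\,dK(Z_1)=\alpha .
\end{equation}

The main point is to prove that the three-form $\Xi=d\varpi+\rho\wedge\varpi$ vanishes. Using $dv=dK/v$, the remaining condition $L_f\omega=0$ reads
\[
L_Z\varpi+\alpha\varpi-dK\wedge\rho=0 .
\]
By Cartan's formula and Eqs.~(\ref{iZ}), this is equivalent to
\begin{equation}\label{Xi}
i_Z\Xi=-2K\,d\rho .
\end{equation}
Comparing powers of $K$ gives $i_{b_0}\Xi=0$, and hence $i_{u_0}\Xi=0$. Contracting Eq.~(\ref{Xi}) with $Z$ gives $i_Zd\rho=0$. Since $d\Xi=d\rho\wedge\varpi-\rho\wedge\Xi$, it follows that $i_Zd\Xi=dK\wedge d\rho-\alpha\Xi$. Also $i_f\Xi=-v\,d\rho$, so that
\[
L_f\Xi=\frac{dK\wedge d\rho-\alpha\Xi}{v}-dv\wedge d\rho=-\frac\alpha v\,\Xi,\qquad L_{\partial_K}\Xi=0 .
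\]
The vector fields $u$ with $i_u\Xi=0$ are therefore preserved by taking brackets with $f$ and with $\partial_K$. They include $u_0$, and so by irreducibility they span the tangent space. Hence $\Xi=0$, and by Eq.~(\ref{Xi}),
\[
d\rho=0,\qquad d\varpi=-\rho\wedge\varpi .
\]

Because $\rho$ is closed and independent of $K$, its component $\rho(\partial_K)=-\mu$ is a constant. The form $\beta_1=i_{\partial_K}\varpi$ is a one-form on $z$ space. The relation $L_{\partial_K}\varpi=0$ and the first of Eqs.~(\ref{iZ}) give
\begin{equation}\label{b1}
d\beta_1+\rho\wedge\beta_1=-\mu\varpi,\qquad \beta_1(b)=2\mu K-1 .
\end{equation}
Suppose that $\mu=0$. Then $\rho=d\sigma_0$ for a function $\sigma_0$ on $\mathbb R^m$, and $e^{\sigma_0}\beta_1$ is closed, hence exact. Its primitive changes at the rate $-e^{\sigma_0}<0$ along every path, which is impossible on a cycle. So $\mu\ne0$.

Set $c=1/\mu$ and $\beta=-c\beta_1$, and write $\rho=-(dK+dh)/c$ with $h$ a function of $z$. Eqs.~(\ref{b1}) become $\varpi=d\beta+\rho\wedge\beta$ and $\beta(b)=c-2K$. Then
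\[
\varpi^{l+1}=-\frac{l+1}{c}\,dK\wedge\beta\wedge(d\beta)^l ,
\]
which is nowhere zero, so $\beta$ is a contact form. Finally, the first of Eqs.~(\ref{iZ}) reduces to $i_bd\beta+\alpha\beta=dK+c\rho=-dh$. These are exactly Eqs.~(\ref{contact}).

A steerable thermostat has a cycle, so this argument applies to it. Combining it with (B) and (C), and noting that $2n-4>1$ for $n\ge3$, gives the classification.

\medskip\noindent
\textbf{(D)} \emph{Fix $n\ge3$. For a steerable irreducible thermostat the following are equivalent: (i) for every force and steady state, the exponents pair with at most one exception; (ii) the thermostat is reciprocal; (iii) it is a contact thermostat. If these fail, the conclusions of {\rm(C)} hold.}
\medskip

In particular, such a thermostat never obeys the rule if $m$ is even. If $m=1$, it obeys the rule only when it can be written as $\dot\zeta=2K-c$, $\alpha=\alpha(\zeta)$, in a suitable coordinate $\zeta$. Apart from the freedom of a nonlinear friction law, the Nos\'e-Hoover thermostat is thus the only possibility with one variable.

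\section{Chains and other thermostats}\label{ex}

Result (C) requires only one defective cycle, and these are easy to find. By Eq.~(\ref{first}), any analytic cycle through a point with $\alpha_K\ne0$ is defective. The Berendsen thermostat has $m=0$ and $\alpha=(1-K_0/K)/2\tau_B$, with $K_0,\tau_B>0$, so any constant $K$ will do. The Hoover-Holian thermostat has $\alpha=z_1+z_2K/K_0$, with
\[
\dot z_1\propto\frac K{K_0}-1,\qquad \dot z_2\propto\frac K{K_0}\Bigl(\frac K{K_0}-1-\frac2g\Bigr).
\]
Take $K(t)$ proportional to $e^{\vartheta\cos t}$, with mean $K_0$. The mean of $(K/K_0)^2$ varies continuously from $1$ to $\infty$ with $\vartheta$, so it can be made equal to $1+2/g$. Every solution $z(t)$ is then periodic, and one with $z_2(0)\ne0$ is defective.

When $\alpha$ depends only on $z$, a simple test is available at any point where $b=0$. Such a point is a constant cycle, with $u_0=vb_K$, $P=e^{\alpha t}$ and $\Phi=e^{\Lambda t}$, where
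\[
\Lambda=\begin{pmatrix}-\alpha&-v^2\alpha_z\\ b_K&b_z\end{pmatrix}.
\]
Hence
\[
\langle\hat a_0(0),\hat a_0(vt)\rangle=e^{\alpha t/2}[\phi(t)+\phi(-t)],\qquad
\phi(t)=\psi_0\bigl(e^{(\Lambda+\alpha/2)t}u_0\bigr).
\]
Since $\phi(0)=0$, two differentiations give
\begin{equation}\label{test}
\ddot\phi(0)=\psi_0\bigl((\Lambda^2+\alpha\Lambda)u_0\bigr)=-2v\,\alpha_z\,b_z\,b_K .
\end{equation}
The cycle is defective if this number is not zero.

The Nos\'e-Hoover chain of length $m\ge2$ has $\alpha=\zeta_1$ and
\[
\dot\zeta_1=\frac{2K-gT}{Q_1}-\zeta_1\zeta_2,\qquad
\dot\zeta_i=\frac{Q_{i-1}\zeta_{i-1}^2-T}{Q_i}-\zeta_i\zeta_{i+1}\quad(2\le i\le m),
\]
with $\zeta_{m+1}=0$. Choose any $\zeta_m>0$. The equations $b=0$ can then be solved in turn for positive $\zeta_{m-1},\dots,\zeta_1$ and $K$, using
\[
Q_{i-1}\zeta_{i-1}^2=T+Q_i\zeta_i\zeta_{i+1},\qquad 2K=gT+Q_1\zeta_1\zeta_2 .
\]
At this point Eq.~(\ref{test}) gives $\ddot\phi(0)=4v\zeta_2/Q_1\ne0$, so the cycle is defective.

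The violation can moreover be placed on an attractor. For the chain, $\Lambda$ is tridiagonal with diagonal $(-\zeta_1,\dots,-\zeta_m,0)$, and each pair of opposite entries next to the diagonal has a negative product. A diagonal change of scale makes its off-diagonal part antisymmetric. So no eigenvalue has positive real part, and an eigenvector with a purely imaginary or zero eigenvalue must vanish in all components but the last. The penultimate row then forces the last component to vanish as well. Thus $\Phi(S)$ has only negative exponents. The same is true of the Berendsen thermostat at constant $K>K_0$, where $A=-(\alpha v)_K<0$.

In both cases $\alpha>0$, so the $\lambda_i$ in Eq.~(\ref{sum}) can all be taken negative, and the orbit given by (C) is linearly stable. Trajectories in its basin approach it exponentially and share its exponents. The orbit also persists under $C^1$ small changes of the force, with exponents that vary continuously.

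\medskip\noindent
\textbf{(E)} \emph{Let $n\ge3$. For every Nos\'e-Hoover chain of length $m\ge2$, with any positive masses and temperature, and for the Berendsen thermostat, there are a box and a nonempty open set of forces with the following property. On a nonempty open set of initial conditions, at least $2n-4$ Lyapunov exponents have no conjugate partner, whatever the value of $C$.}
\medskip

The pairing found in Ref.~\cite{DM2} is thus lost when even one link is added to the thermostat, while the extensions~(\ref{darb}) retain it exactly. The potentials constructed in Sect.~\ref{fail} are general functions on configuration space, and have large second derivatives. The results therefore decide when pairing is an exact property of the thermostat. They do not estimate the size of the deviations in a large system with a given pair potential.

\end{document}
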